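\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[small,center]{titlesec}
\titlelabel{\thetitle. }
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
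\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sA}{\mathbf{A}}
\newcommand{\sB}{\mathbf{B}}
\newcommand{\sC}{\mathbf{C}}
\newcommand{\Khat}{\widehat{K}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\MC}{\mathsf{MC}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}

\title{The $K$-theory of the Casselman Algebra of a Real Reductive Group for Arbitrary Sets of $K$-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a real reductive group $G$ in Harish-Chandra's class and any set $F$ of $K$-types, finite or infinite, we compare the parts $\cS(G,F)$ and $C_r^*(G,F)$ of the Casselman algebra and of the reduced $C^*$-algebra. We prove that they have the same $K$-theory if every standard module containing a $K$-type from $F$ contains one in its Langlands quotient. This condition is necessary and sufficient for the isomorphism to hold for the group $M$ of every parabolic subgroup $MAN$. It covers the full algebra $\cS(G)$, as well as the balls of $K$-types of linear groups treated by Bradd. In real rank one we compute the obstruction for every $F$.
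\end{abstract}

\section{Introduction}

Let $G$ be a real reductive group with maximal compact subgroup $K$. The Casselman algebra $\cS(G)$ acts in all the irreducible admissible representations of $G$, whereas the reduced $C^*$-algebra $C_r^*(G)$, which contains it, acts only in the tempered ones. A set $F\subset\Khat$ cuts out subalgebras $\cS(G,F)\subset C_r^*(G,F)$, and so gives a map
\begin{equation}\label{eq: main map}
K_*(\cS(G,F))\longrightarrow K_*(C_r^*(G,F))
\end{equation}
in the $K$-theory of Phillips \cite{Phi}. Bradd \cite{Bradd} proved that \eqref{eq: main map} is an isomorphism when $G$ is a linear group in Knapp's class and $F$ is a ball, that is, the finite set of all $K$-types of length at most $R$ in the sense of Vogan. He observed that for $F=\Khat$ this gives surjectivity, but does not directly give an isomorphism.

Here $G$ is any group in Harish-Chandra's class, and $F$ is any subset of $\Khat$. We call a standard module \emph{$F$-defective} if it contains a $K$-type from $F$ and its Langlands quotient does not. We call $F$ \emph{saturated} if there are no such modules. Our results are the following.
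\begin{itemize}
\item If $F$ is saturated, then \eqref{eq: main map} is an isomorphism. Bradd's balls are saturated, and so is $\Khat$.
\item The set $F$ is saturated if and only if \eqref{eq: main map} is an isomorphism for the group $M$ of every parabolic subgroup $MAN$, with $F$ restricted to $K\cap M$.
\item If $G$ has real rank one and compact center, then the kernel and cokernel of \eqref{eq: main map} are accounted for by one copy of $\bZ$ for each defective module. So in this case \eqref{eq: main map} is an isomorphism if and only if $F$ is saturated.
\end{itemize}
Both injectivity and surjectivity can fail when $F$ is a single $K$-type. Moreover, infinite sets are not a formal consequence of finite ones: for $\SL(2,\bC)$ there is a set $F$ for which $K_1(\cS(G,F))$ is uncountable, although $K_1(\cS(G,E))$ is countable for every finite $E$. In higher rank, \eqref{eq: main map} can be an isomorphism for an unsaturated $F$ because both sides vanish, so the parabolic subgroups cannot be left out of the second statement. We do not compute the kernel and cokernel for every unsaturated set in higher rank.

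Bradd's proof filters both algebras by minimal $K$-types, and identifies the subquotients with the methods of Delorme's Paley--Wiener theorem. Our proof uses neither tool. It has three steps.

First, we replace $\cS(G)$ by the Banach algebras $L^1_s(G)$ of functions integrable against an exponential weight. After restriction to finitely many $K$-types, the heat kernel provides central elements which fiber these algebras over the space of infinitesimal characters. We prove a general Oka principle: a morphism of Banach algebras fibered in this way induces an isomorphism in $K$-theory as soon as it does so on each fiber.

Second, we construct a $C^*$-algebra $\cD_s$ whose irreducible representations are indexed by the Langlands data $(P,\tau,\nu)$ with $\nu$ in a certain convex set. The inclusion factors as
\[L^1_s(G)\xrightarrow{\ \Phi\ }\cD_s\longrightarrow C_r^*(G),\]
where $\Phi$ records the action on standard modules. Shrinking $\nu$ to $0$ shows that the second map is a homotopy equivalence.

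Third, on the $K$-theory of each fiber, $\Phi$ is given by the multiplicities of irreducible modules in standard modules. This matrix is unitriangular. When the $K$-types are restricted to $F$, it remains injective, and its cokernel is free on the defective modules. This gives the first result. For the other two, we show that the defective modules form a discrete set if $F$ is saturated for the proper parabolic subgroups, so that their contributions cannot cancel.

Several of these ideas have precedents. For $F=\Khat$, the comparison of $L^1_s(G)$ with $C_r^*(G)$ follows from Lafforgue's theorem on unconditional completions \cite{Laf} and the Connes--Kasparov isomorphism \cite{Laf,CEN}. That case of our theorem can therefore also be obtained from their work and Lemma \ref{lem: milnor}, but the assembly map does not see the corners defined by other sets $F$. Our Oka principle is a noncommutative relative of Novodvorskii's theorem \cite{Nov}, and the subdivision argument in its proof follows Bradd and Higson \cite{BH}. There are comparable criteria of Baum and Nistor \cite{BN} for finite type algebras, and of Dadarlat \cite{Dad} for fields of $C^*$-algebras. The Langlands classification was used to retract the admissible dual onto the tempered dual by Brodzki and Plymen \cite{BP} and by Solleveld \cite{Sol}, in work on the cyclic homology of $p$-adic groups. Reduction to real infinitesimal character was applied to the $K$-theory of $C_r^*(G)$ by Bradd, Higson and Yuncken \cite{BHY}. We take the use of mapping cones and of the Milnor sequence from \cite{Bradd}.

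The paper is organized as follows. Section \ref{sec: prelim} states the theorems, and Section \ref{sec: ktheory} proves the Oka principle. Section \ref{sec: rep} collects the representation theory that we need, and Section \ref{sec: model} constructs $\cD_s$. We prove the isomorphism theorem in Section \ref{sec: proof1} and the converse statements in Section \ref{sec: proof2}. Section \ref{sec: examples} contains examples.

\section{Preliminaries}\label{sec: prelim}

We assume that $G$ is in Harish-Chandra's class. Thus its Lie algebra $\fg$ is reductive, $G$ has finitely many components, $\Ad(G)$ consists of inner automorphisms of $\fg_\bC$, and the analytic subgroup for $[\fg,\fg]$ has finite center. Lie algebras and their duals are real unless they carry a subscript $\bC$.

Let $\fg=\fk+\fp$ be the Cartan decomposition, with involution $\theta$. An invariant form which is negative on $\fk$ and positive on $\fp$, and makes them orthogonal, gives an inner product on $\fg$ after a change of sign on $\fk$. We put $|g|=|X|$ for $g=k\exp X$ with $k\in K$ and $X\in\fp$. Then $|gh|\le|g|+|h|$.

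\begin{defn}
For $s\ge0$, let $L^1_s(G)$ be the convolution Banach algebra $L^1(G,e^{s|g|}dg)$. The \emph{Casselman algebra} $\cS(G)$ is the Fr\'echet algebra of smooth functions $\phi$ such that $L_uR_v\phi\in L^1_s(G)$ for all $s$ and all $u,v\in\cU(\fg_\bC)$, where $L$ and $R$ are the regular actions.
\end{defn}

\begin{defn}
For $\gamma\in\Khat$, let $p_\gamma(k)=\dim(\gamma)\Tr\gamma(k^{-1})$. For a finite set $E\subset\Khat$, let $p_E=\sum_{\gamma\in E}p_\gamma$. For any $F\subset\Khat$, we define $\cS(G,F)$ to be the closure of the union of the algebras $p_E\cS(G)p_E$ over the finite sets $E\subset F$. We define $L^1_s(G,F)$ and $C_r^*(G,F)$ in the same way.
\end{defn}

For $F=\Khat$ these are the whole algebras. The letter $E$ will always denote a finite set, and $C_c^\infty(G,E)=p_EC_c^\infty(G)p_E$.

Fix a maximal abelian subspace $\fa\subset\fp$ and a system of positive restricted roots, with multiplicities $m_\alpha$, half-sum $\rho$ and Weyl group $W$. We write a parabolic subgroup as $P=L_PN_P=M_PA_PN_P$. The groups $L_P$ and $M_P$ are in Harish-Chandra's class, $M_P$ has compact center, and $K_P=K\cap M_P$ is maximal compact in both. We allow $P=G$; if $G$ has compact center, then $M_G=G$. For standard $P$ we regard $\fa_P^*$ as a subspace of $\fa^*$, and let $\fa^*_{P,+}$ be the set of $\nu\in\fa_P^*$ with $\langle\nu,\alpha\rangle>0$ for all roots $\alpha$ in $\fn_P$. These sets partition the closed dominant chamber.

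For a unitary representation $\tau$ of $L_P$ and $\nu\in\fa_P^*$, we write $\pi^P_{\tau,\nu}=\Ind_P^G(\tau\otimes e^\nu)$ for the normalized induced representation. We realize it by left translation on the Hilbert space
\[\cH^P_\tau=\{v\in L^2(K,H_\tau): v(km)=\tau(m)^{-1}v(k)\text{ for }m\in K_P\}.\]

\begin{defn}
A \emph{Langlands datum} is a triple $y=(P,\tau,\nu)$, where $P$ is standard, $\tau$ is the class of an irreducible tempered unitary representation of $L_P$, and $\nu\in\fa^*_{P,+}$. The \emph{standard module} $I(y)$ is the $(\fg,K)$-module of $\pi^P_{\tau,\nu}$, and $J(y)$ is its unique irreducible quotient.
\end{defn}

\begin{defn}
A module \emph{meets} $F$ if it contains a $K$-type from $F$. We write $\Def(F)$ for the set of \emph{defective} data, namely those $y$ for which $I(y)$ meets $F$ and $J(y)$ does not. The set $F$ is \emph{saturated} if $\Def(F)$ is empty.
\end{defn}

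We shall prove the following three theorems.

\begin{thm}\label{thm: main}
If $F\subset\Khat$ is saturated, then for every $s\ge0$ the inclusions
\[\cS(G,F)\longrightarrow L^1_s(G,F)\longrightarrow C_r^*(G,F)\]
induce isomorphisms in $K$-theory. In particular, $K_*(\cS(G))\cong K_*(C_r^*(G))$.
\end{thm}

For a parabolic subgroup $MAN$, let $F_M$ be the set of irreducible representations of $K\cap M$ which occur in the restriction of some element of $F$.

\begin{thm}\label{thm: iff}
A set $F\subset\Khat$ is saturated if and only if, for every parabolic subgroup $MAN$ of $G$, including $G$ itself, the inclusion $\cS(M,F_M)\to C_r^*(M,F_M)$ induces an isomorphism in $K$-theory.
\end{thm}

Let $Z_F$ be the group of functions $\Def(F)\to\bZ$ whose support contains, for each $R$, only finitely many data with $|\nu|\le R$.

\begin{thm}\label{thm: defect}
Suppose that $G$ has compact center and that $F_M$ is saturated for every proper parabolic subgroup $MAN$. Then there is an exact sequence
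\begin{multline}\label{eq: defect}
0\to K_0(\cS(G,F))\to K_0(C_r^*(G,F))\to Z_F\\
\to K_1(\cS(G,F))\to K_1(C_r^*(G,F))\to0.
\end{multline}
\end{thm}

In real rank one the groups $M$ in this theorem are compact, so the hypothesis on $F$ always holds.

\section{Banach algebra $K$-theory and an Oka principle}\label{sec: ktheory}

\subsection{Mapping cones}

The mapping cone of a continuous homomorphism $f:A\to B$ is
\[\MC(f)=\{(\omega,x)\in C([0,1],B)\oplus A:\ \omega(0)=f(x),\ \omega(1)=0\}.\]
For Banach and Fr\'echet algebras there is a periodic exact sequence \cite[Theorems 5.5 and 6.1]{Phi}
\begin{equation}\label{eq: cone}
\cdots\to K_0(\MC(f))\to K_0(A)\to K_0(B)\to K_1(\MC(f))\to K_1(A)\to\cdots.
\end{equation}
On Banach algebras, Phillips' theory is the usual one. We use its homotopy invariance, its continuity under direct limits with contractive connecting maps, and the following density theorem.

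\begin{thm}[{See \cite[Appendix]{Bost} and \cite{Nica}}]\label{thm: density}
Let $f:A\to B$ be a continuous homomorphism of Banach algebras with dense range, not necessarily injective. Suppose that, for $x\in M_k(A)$, the element $1+x$ is invertible whenever $1+f(x)$ is. Then $f$ induces an isomorphism in $K$-theory.
\end{thm}

Taking $B=0$, we see that a radical Banach algebra has zero $K$-theory.

Let $\MC_\infty$ and $\MC_s$ be the mapping cones of the inclusions of $\cS(G,F)$ and of $L^1_s(G,F)$ into $C_r^*(G,F)$.

\begin{lem}\label{lem: milnor}
With limits taken over $n\in\bN$, there is an exact sequence
\[0\to\varprojlim{}^1K_{*+1}(\MC_n)\to K_*(\MC_\infty)\to\varprojlim K_*(\MC_n)\to0.\]
\end{lem}

\begin{proof}
Let $\|\phi\|_n=\sum_{u,v}\|L_uR_v\phi\|_{L^1_n}$, where $u$ and $v$ run over the monomials of degree at most $n$ in a basis of $\fg$. Since $L_uR_v(\phi*\psi)=L_u\phi*R_v\psi$, this norm is submultiplicative, and
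\begin{equation}\label{eq: sandwich}
\|\phi*\xi*\psi\|_n\le\|\phi\|_n\,\|\xi\|_{L^1_n}\,\|\psi\|_n.
\end{equation}
Let $S_n$ be the completion of $\cS(G,F)$ in this norm. The map $S_n\to L^1_n(G,F)$ has dense range, and it is injective because differentiation is continuous on distributions. Suppose that $x\in M_k(S_n)$ and that $1+x$ has inverse $1+x'$ over $L^1_n(G,F)$. Then $x'=-x+x^2+xx'x$, which lies in $M_k(S_n)$ by \eqref{eq: sandwich}. By Theorem \ref{thm: density} and \eqref{eq: cone}, the cone of $S_n\to C_r^*(G,F)$ has the same $K$-theory as $\MC_n$, compatibly in $n$. These cones form an inverse system whose maps have dense range and whose limit is $\MC_\infty$. The lemma is now the Milnor sequence for such systems \cite[Theorem 6.5]{Phi}.
\end{proof}

\subsection{Banach algebras over $\bC^n$}

\begin{defn}
A \emph{Banach algebra over $\bC^n$} is a Banach algebra $B$ with commuting bounded operators $a_1,\dots,a_n$ such that $a_j(xx')=a_j(x)x'=xa_j(x')$. Morphisms are continuous homomorphisms commuting with the $a_j$. The \emph{fiber} at $\zeta\in\bC^n$ is
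\[B_\zeta=B\big/\,\overline{\textstyle\sum_j(\zeta_j-a_j)B}.\]
A \emph{system} $\sB$ is a sequence $B^1\to B^2\to\cdots$ of morphisms. We write $\sB_\zeta$ for the sequence of fibers, and $K_*(\sB)=\varinjlim K_*(B^i)$.
\end{defn}

The norms of the $a_j$ need not stay bounded along a system. This will allow us to treat infinite sets of $K$-types.

The cone of a morphism $f:A\to B$ is a Banach algebra over $\bC^n$. As a Banach space with operators $a_j$, it is isomorphic to $A\oplus C_0((0,1),B)$. It follows that
\begin{equation}\label{eq: cone fiber}
\MC(f)_\zeta=\MC(f_\zeta).
\end{equation}

\begin{thm}[Oka principle]\label{thm: oka}
Let $f:\sA\to\sB$ be a morphism of systems over $\bC^n$. If $K_*(\sA_\zeta)\to K_*(\sB_\zeta)$ is an isomorphism for every $\zeta\in\bC^n$, then $K_*(\sA)\to K_*(\sB)$ is an isomorphism.
\end{thm}

We need two lemmas about a Banach algebra $B$ over $\bC$, with operator $a$. Let $z$ be the coordinate on $\bC$. For a bounded, locally closed set $X\subset\bC$, put
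\[B[X]=C_0(X,B)\big/\,\overline{(z-a)C_0(X,B)}.\]

\begin{lem}\label{lem: sections}
If $Y$ is closed in $X$, then $0\to B[X\setminus Y]\to B[X]\to B[Y]\to0$ is exact. If compact sets $X_k$ decrease to a point $\zeta$, then $\varinjlim B[X_k]=B_\zeta$.
\end{lem}

\begin{proof}
For $h\in C_0(X,B)$, let $N_h(\zeta)=\inf_{b\in B}\|h(\zeta)-(\zeta-a)b\|$ be the norm of $h(\zeta)$ in $B_\zeta$. This function is upper semicontinuous. We claim that the norm of $h$ in $B[X]$ is $\sup N_h$. It is clearly no smaller. Let $c>\sup N_h$, and cover the compact set $\{\|h\|\ge c\}$ by finitely many open sets on each of which $\|h-(z-a)b_i\|<c$ for some $b_i\in B$. Choose subordinate functions $\psi_i\ge0$ in $C_c(X)$ whose sum is at most $1$, and equals $1$ on that compact set. Then $\|h-(z-a)\sum\psi_ib_i\|\le c$, which proves the claim.

The second assertion follows from the claim and semicontinuity. For the first, the claim shows that $B[X\setminus Y]\to B[X]$ is isometric, and $B[X]\to B[Y]$ is onto by the Tietze theorem. If $N_h=0$ on $Y$, then $\{N_h\ge\varepsilon\}$ is a compact subset of $X\setminus Y$. Multiplying $h$ by a cutoff function, we see that it is within $\varepsilon$ of $B[X\setminus Y]$.
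\end{proof}

The next lemma takes the place of the complex analysis in the usual proofs of Novodvorskii's theorem.

\begin{lem}\label{lem: injective}
Let $X$ be a closed square centered at $0$, with $|z|>\|a\|$ on $\partial X$. Then the map $B\to B[X]$ given by constant functions is injective on $K$-theory.
\end{lem}

\begin{proof}
Put $R=C(X,B)$, $f=z-a$ and $I=\overline{fR}$. Since $B\to R$ is a homotopy equivalence, we must show that $K_*(I)\to K_*(R)$ is zero. It suffices to treat $K_0$, since we may replace $B$ by $C_0(\bR,B)$.

We may assume $B\ne0$. Let $Z$ be the unital Banach algebra of operators on $B$ generated by $a$. Then $\widetilde B=Z\oplus B$ is a unital Banach algebra in which $a$ is central and $B$ is an ideal. The extension splits, so $K_0(B)\subset K_0(\widetilde B)$. We shall compute in matrices over $C(X,\widetilde B)$.

Let $R_f$ be the Banach space $R$ with the product $x\circ x'=fxx'$. Multiplication by $f$ is a homomorphism $R_f\to I$ with dense range. If $1+fx$ is invertible, then $x'=-x(1+fx)^{-1}$ commutes with $x$ and satisfies $x+x'+x\circ x'=0$. So $K_0(R_f)\cong K_0(I)$ by Theorem \ref{thm: density}. Every class in $K_0(I)$ therefore has the form $[e]-[e_0]$, where $e_0$ is a scalar idempotent matrix and
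\[e=e_0+fx,\qquad x\in M_k(R),\qquad e_0x+xe_0+fx^2=x.\]
The last equation can be written both as $e_0x+xe=x$ and as $ex+xe_0=x$. Put
\[b=fe+1-e,\qquad c=e+f(1-e),\]
and define $b_0,c_0$ from $e_0$ in the same way. Then
\[bc=b_0c_0=c_0b_0=f,\quad b-b_0=c_0-c=(f-1)fx,\quad c_0x=xb,\quad cx=xb_0.\]
Let $u=1+(f-1)xc_0$ and $v=1-(f-1)xc$. These identities give
\[uv=1+(f-1)x(c_0-c)-(f-1)^2x^2bc=1,\]
and likewise $vu=1$. They also give $ub_0=b$.

By Bott periodicity, $K_1(C(\partial X,\widetilde B))=K_1(\widetilde B)\oplus K_0(\widetilde B)$. The first summand consists of the constant loops, and the second is embedded by $[p]\mapsto[zp+1-p]$. As $u$ is invertible on all of $X$, the class of $u|_{\partial X}$ is in the first summand. The invertible loops
\[z\longmapsto(z-ta)e(tz)+1-e(tz)\qquad(0\le t\le1)\]
show that the class of $b|_{\partial X}$ is $[e(0)]$, in the second summand. Similarly, the class of $b_0|_{\partial X}$ is $[e_0]$. Since $ub_0=b$, we conclude that $[e(0)]=[e_0]$. Thus our class vanishes in $K_0(R)\cong K_0(B)$.
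\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: oka}]
By \eqref{eq: cone} and \eqref{eq: cone fiber}, it is enough to show that $K_*(\sB)=0$ whenever $K_*(\sB_\zeta)=0$ for all $\zeta$. Fibers can be formed one variable at a time, so by induction we may assume that $n=1$.

Put $T(X)=\varinjlim_iK_*(B^i[X])$. By hypothesis $T$ vanishes on points, and Lemma \ref{lem: sections} gives six-term exact sequences for $T$. We show by induction on the dimension that $T$ vanishes on closed segments and closed rectangles parallel to the axes. Cut such a set $X$ into closed halves $X'$ and $X''$. Since $T(X'\cap X'')=0$, restriction is an isomorphism $T(X)\cong T(X')\oplus T(X'')$. A nonzero element of $T(X)$ would therefore have nonzero restrictions to a sequence of sets $X_k$ decreasing to a point $\zeta$. But for large $i$ it has a representative in $K_*(B^i[X])$ which vanishes in $K_*(B^i_\zeta)$. By Lemma \ref{lem: sections} and continuity, this representative vanishes on some $X_k$, a contradiction. The exact sequences now show that $T$ vanishes on open segments, on boundaries of squares, and on open squares.

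Let $x\in K_*(B^i)$. Choose a square $X$ as in Lemma \ref{lem: injective} for $B^i$, and let $U$ be its interior. The fibers of $B^i$ outside $U$ are zero, so $B^i[X]=B^i[U]$. As $T(U)=0$, the image of $x$ in $K_*(B^j[U])$ is zero for some $j\ge i$. Choose a square $X'\supset X$ as in Lemma \ref{lem: injective} for $B^j$. The composites
\[B^i\to B^i[U]\to B^j[U]\to B^j[X']\qquad\text{and}\qquad B^i\to B^j\to B^j[X']\]
agree in every fiber, so they are equal by the norm formula in the proof of Lemma \ref{lem: sections}. By Lemma \ref{lem: injective}, the image of $x$ in $K_*(B^j)$ is zero.
\end{proof}

\section{Representation theory background}\label{sec: rep}

\subsection{The Langlands classification}

Let $\cZ(\fg)$ be the center of $\cU(\fg_\bC)$, and let $\chi_y$ be the infinitesimal character of $I(y)$. Recall that the tempered unitary representations are those which extend to the reduced $C^*$-algebra \cite{CHH}, and that unitary parabolic induction preserves them.

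\begin{thm}[{See \cite[IV.4]{BW} and \cite[5.3--5.5]{Wal1}}]\label{thm: langlands}
\leavevmode
\begin{enumerate}
\item The map $y\mapsto J(y)$ is a bijection from Langlands data to classes of irreducible $(\fg,K)$-modules. Only finitely many data have a given infinitesimal character.
\item For $y=(P,\tau,\nu)$, the module $J(y)$ occurs once in $I(y)$, and every other composition factor $J(P',\tau',\nu')$ has $|\nu'|<|\nu|$.
\item Let $X\in\fa_P$ satisfy $\alpha(X)>0$ for the roots in $\fn_P$. Then $J(y)$ has a $K$-finite matrix coefficient $f$ such that $e^{t(\rho-\nu)(X)}|f(\exp tX)|$ has a nonzero limit as $t\to+\infty$.
\end{enumerate}
\end{thm}

Part (ii) is usually stated as a strict inequality in the dominance order, which implies ours because $\nu$ and $\nu'$ are dominant. Part (iii) comes from Langlands' limit formula; see also \cite[Lemma 7.23]{Knapp}.

If $U$ is a $(\fg,K)$-module of finite length, then $p_EU$ is a finite-dimensional module over $C_c^\infty(G,E)$, and the functor $U\mapsto p_EU$ is exact. The following facts are due to Harish-Chandra and Godement.

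\begin{thm}[{See \cite[3.4, 3.5, 4.2]{Wal1} and \cite[4.5]{Warner}}]\label{thm: HC}
\leavevmode
\begin{enumerate}
\item If $J$ is irreducible and $p_EJ\ne0$, then $p_EJ$ is a simple $C_c^\infty(G,E)$-module, and it determines $J$.
\item Let $\chi$ be a character of $\cZ(\fg)$. The distributions $f$ on $G$ with $f(p_E\phi p_E)=f(\phi)$ and $f(L_z\phi)=\chi(z)f(\phi)$, for all $\phi$ and all $z\in\cZ(\fg)$, form a finite-dimensional space. Each is a matrix coefficient of $p_EU$ for some $(\fg,K)$-module $U$ of finite length.
\end{enumerate}
\end{thm}

\subsection{Growth of matrix coefficients}

The support function of the convex set $\conv(W\rho)+\{\mu\in\fa^*:|\mu|\le s\}$ is
\[\beta_s(X)=\tfrac12\sum_{\alpha>0}m_\alpha|\alpha(X)|+s|X|\qquad(X\in\fa).\]
Let $\Gamma_s$ be the dominant part of this set, that is, the set of dominant $\nu$ with $\nu\le\beta_s$ on $\fa$. It is compact and convex, and it contains every dominant $\nu$ with $|\nu|\le s$.

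\begin{lem}\label{lem: growth}
\leavevmode
\begin{enumerate}
\item Let $P$ be standard, let $\nu\in\Gamma_s\cap\fa_P^*$, and let $\tau$ be unitary. For $v,w\in p_E\cH^P_\tau$,
\[|\langle\pi^P_{\tau,\nu}(g)v,w\rangle|\le\|p_E\|^2_{L^2(K)}\,e^{s|g|}\,\|v\|\,\|w\|.\]
\item If all $K$-finite matrix coefficients of $J(P,\tau,\nu)$ are $O(e^{s|g|})$, then $\nu\in\Gamma_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W_L$ and $\rho_L$ be the Weyl group and the half-sum of positive restricted roots of $L_P$. The projection $X_P$ of $X\in\fa$ onto $\fa_P$ is the average of $X$ over $W_L$.

(i) Let $H:G\to\fa$ be the Iwasawa projection, and for $\mu\in\fa^*$ put
\[\varphi_\mu(g)=\int_Ke^{-(\mu+\rho)(H(g^{-1}k))}\,dk.\]
Since $v=p_E*v$, we have $\|v(k)\|\le\|p_E\|_{L^2}\|v\|$, and similarly for $w$. As $\tau$ is unitary, the inequality in (i) holds with $\varphi_{\nu-\rho_L}(g)$ in place of $e^{s|g|}$.

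Now $\varphi_\mu(g)$ is convex and $W$-invariant in $\mu$, we have $\varphi_{-\rho}=1$, and $|H(g^{-1}k)|\le|g|$ (see \cite[Chapter IV]{Hel}). Hence $\varphi_\mu\le1$ on $\conv(W\rho)$, and $\varphi_\mu(g)\le e^{s|g|}$ whenever $\mu\le\beta_s$. It remains to check that $\nu-\rho_L\le\beta_s$. Define $\beta'_s$ like $\beta_s$, summing only over the roots in $\fn_P$. It is convex and $W_L$-invariant, so
\[\nu(X)=\nu(X_P)\le\beta_s(X_P)=\beta'_s(X_P)\le\beta'_s(X).\]
Adding the evident inequality $-\rho_L\le\beta_s-\beta'_s$ completes the proof.

(ii) By Theorem \ref{thm: langlands}(iii) and continuity, $\nu(X)\le\rho(X)+s|X|=\beta_s(X)$ for dominant $X\in\fa_P$. If $X\in\fa$ is dominant, then so is $X_P$, and $\nu(X)=\nu(X_P)\le\beta_s(X_P)\le\beta_s(X)$. The inequality extends to all $X$ because $\nu$ is dominant and $\beta_s$ is $W$-invariant.
\end{proof}

\subsection{Central elements}

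Let $\Delta_\fk$ and $\Delta_\fp$ be the sums of the squares of orthonormal bases of $\fk$ and $\fp$. The Casimir element is $\Omega=\Delta_\fp-\Delta_\fk$, and $\Delta_\fk$ acts on $\gamma\in\Khat$ by a scalar $-\kappa_\gamma$. Let $h_t$ be the heat kernel of $\Delta=\Omega+2\Delta_\fk$. By the Gaussian estimates, $h_t\in\cS(G)$ for $t>0$. In any continuous Banach representation $\pi$, the operators $\pi(h_t)$ form the strongly continuous semigroup generated by the closure of $\pi(\Delta)$. For both facts, see \cite[Chapter III]{Rob}.

Let $z_1,\dots,z_l$ be free generators of the polynomial algebra $\cZ(\fg)$, and let $z_0=1$. Define elements of $\cS(G,E)$ by
\[c_t=\sum_{\gamma\in E}e^{2t\kappa_\gamma}\,p_\gamma h_tp_\gamma,\qquad a_j=L_{z_j}c_1\quad(0\le j\le l).\]
In an admissible Hilbert space representation with infinitesimal character $\chi$, the operator $\Delta$ acts on the $\gamma$-isotypic part by $\chi(\Omega)-2\kappa_\gamma$. Therefore
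\begin{equation}\label{eq: central}
\pi(c_t)=e^{t\chi(\Omega)}p_E,\qquad\pi(a_j)=\zeta_j(\chi)p_E,\qquad\text{where }\zeta_j(\chi)=e^{\chi(\Omega)}\chi(z_j).
\end{equation}
The map $\chi\mapsto\zeta(\chi)\in\bC^{l+1}$ is injective. Irreducible unitary representations separate the points of $L^1(G)$. So \eqref{eq: central} shows that $c_t$ and $a_j$ are central in $L^1_s(G,E)$, that $c_tc_{t'}=c_{t+t'}$, and that
\begin{equation}\label{eq: a0aj}
a_j*\phi=a_0*L_{z_j}\phi\qquad(\phi\in C_c^\infty(G,E)).
\end{equation}
Multiplication by the $a_j$ makes $L^1_s(G,E)$ a Banach algebra over $\bC^{l+1}$. The inclusions obtained by enlarging $E$ or decreasing $s$ are morphisms over $\bC^{l+1}$.

\section{A $C^*$-algebra of standard modules}\label{sec: model}

In this section all parabolic subgroups are standard. Let $V_E=p_EL^2(K)$, on which $K$ acts by right translation $R$. Define
\[q_P=\int_{K_P}R(m)\otimes m\,dm,\qquad D_P(E)=q_P\bigl(\End(V_E)\otimes C_r^*(L_P)\bigr)q_P.\]
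For any tempered representation $\tau$ of $L_P$, an element $d\in D_P(E)$ gives an operator $d(\tau)$ on $q_P(V_E\otimes H_\tau)=p_E\cH^P_\tau$. Since $D_P(E)$ is a corner of $\End(V_E)\otimes C_r^*(L_P)$, its irreducible representations are the nonzero spaces $p_E\cH^P_\tau$ with $\tau$ irreducible, and these are pairwise inequivalent.

For $\phi\in p_EC_c(G)p_E$ and $\nu\in\fa_P^*$, consider the kernel
\begin{equation}\label{eq: kernel}
\phi_{P,\nu}(k,k',ma)=e^{(\nu+\rho)(\log a)}\int_{N_P}\phi(k\,ma\,n\,k'^{-1})\,dn,
\end{equation}
where $k,k'\in K$, $m\in M_P$ and $a\in A_P$. This is a compactly supported function on $L_P$ with values in $\End(V_E)$, and its equivariance under $K_P\times K_P$ places it in $D_P(E)$. It depends continuously on $\nu$. With suitably normalized Haar measures, the integration formula for $G=L_PN_PK$ gives
\begin{equation}\label{eq: kernel acts}
\phi_{P,\nu}(\tau)=\pi^P_{\tau,\nu}(\phi)\quad\text{on }p_E\cH^P_\tau.
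\end{equation}
For $P=G$, the map $\phi\mapsto\phi_{G,0}$ is thus isometric for the reduced norm. Its image is dense, because it contains every equivariant kernel in $C_c(G,\End(V_E))$. We use it to identify $C_r^*(G,E)$ with $D_G(E)$.

\begin{lem}[{cf.\ \cite{CCH}}]\label{lem: res}
For $Q\subset P$ there is a $*$-homomorphism $\res_{QP}:D_P(E)\to D_Q(E)$ such that, under induction in stages,
\[(\res_{QP}d)(\tau)=d\bigl(\Ind_{Q\cap L_P}^{L_P}\tau\bigr)\]
for every tempered representation $\tau$ of $L_Q$. These maps are transitive, and $\res_{QP}\phi_{P,\nu}=\phi_{Q,\nu}$ for $\nu\in\fa_P^*$.
\end{lem}

\begin{proof}
Apply \eqref{eq: kernel}, with $\nu=0$, to the group $L_P$ and its parabolic subgroup $Q\cap L_P$. We obtain a map $C_c(L_P)\to\cK(L^2(K_P))\otimes C_r^*(L_Q)$ whose value at $\tau$ is the action in $\Ind\tau$. As $\Ind\tau$ is tempered, this map extends to a $*$-homomorphism on $C_r^*(L_P)$. Tensor it with $\End(V_E)$, compress by $q_P$, and identify $(V_E\otimes L^2(K_P))^{K_P}$ with $V_E$. This identification is induction in stages, so the result has the required values. The last two assertions follow by evaluating at each $\tau$.
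\end{proof}

\begin{defn}
Let $\cD_s(E)$ be the $C^*$-algebra of families
\[f=(f_P)\in\bigoplus_PC\bigl(\Gamma_s\cap\fa_P^*,\,D_P(E)\bigr)\]
such that $f_Q(\nu)=\res_{QP}f_P(\nu)$ whenever $Q\subset P$ and $\nu\in\Gamma_s\cap\fa_P^*$.
\end{defn}

By Lemma \ref{lem: res}, \eqref{eq: kernel acts} and Lemma \ref{lem: growth}(i), the formula $\Phi(\phi)_P(\nu)=\phi_{P,\nu}$ extends to a continuous homomorphism
\[\Phi:L^1_s(G,E)\longrightarrow\cD_s(E).\]
It does not in general preserve adjoints. Define $\ev:\cD_s(E)\to C_r^*(G,E)$ by $\ev(f)=f_G(0)$. Then $\ev\circ\,\Phi$ is the inclusion. These maps are compatible with the inclusions for $E\subset E'$, and with the restriction maps $\cD_{s'}(E)\to\cD_s(E)$ for $s'\ge s$.

\begin{prop}\label{prop: homotopy}
The map $\ev$ is a homotopy equivalence.
\end{prop}

\begin{proof}
The map $\iota$ which sends $d$ to the constant family $(\res_{PG}d)$ satisfies $\ev\circ\,\iota=\mathrm{id}$. Since $\Gamma_s$ is convex and contains $0$, replacing $f_P(\nu)$ by $f_P(t\nu)$, for $0\le t\le1$, gives a homotopy from $\iota\circ\ev$ to the identity.
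\end{proof}

\begin{prop}\label{prop: spectrum}
The irreducible representations of $\cD_s(E)$ are the maps $f\mapsto f_P(\nu)(\tau)$ on the spaces $p_EI(y)$, where $y=(P,\tau,\nu)$ is a Langlands datum with $\nu\in\Gamma_s$ and $p_EI(y)\ne0$. They are pairwise inequivalent.
\end{prop}

\begin{proof}
The algebra $C(\Gamma_s)$ acts by central multipliers. Each irreducible representation therefore vanishes on the closure $I_\nu$ of $C_0(\Gamma_s\setminus\{\nu\})\cD_s(E)$ for exactly one $\nu$. Let $P$ be determined by $\nu\in\fa^*_{P,+}$, so that $\nu\in\fa_Q^*$ if and only if $Q\subset P$. It suffices to show that $f\mapsto f_P(\nu)$ identifies $\cD_s(E)/I_\nu$ with $D_P(E)$.

If $f_P(\nu)=0$, then every component of $f$ which is defined at $\nu$ vanishes there, and so $f\in I_\nu$. For surjectivity, let $d\in D_P(E)$. Choose $\psi\in C(\Gamma_s)$ with $\psi(\nu)=1$ which vanishes on $\fa_Q^*$ for all $Q\not\subset P$. Put $f_Q=\psi\res_{QP}d$ for $Q\subset P$, and $f_Q=0$ otherwise. Then $f\in\cD_s(E)$ and $f_P(\nu)=d$.
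\end{proof}

By \eqref{eq: central}, the element $\Phi(a_j)$ acts in the representation attached to $y$ by the scalar $\zeta_j(\chi_y)$. Hence it is central. We use these elements to regard $\cD_s(E)$ as a Banach algebra over $\bC^{l+1}$, and $\Phi$ as a morphism over $\bC^{l+1}$.

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof1}

Let $Y_s(\zeta)$ be the set of Langlands data $y=(P,\tau,\nu)$ with $\nu\in\Gamma_s$ and $\zeta(\chi_y)=\zeta$. It is finite, and it is empty if $\zeta_0=0$. The fibers of $\cD_s(E)$ are quotient $C^*$-algebras, so Proposition \ref{prop: spectrum} gives
\begin{equation}\label{eq: D fiber}
\cD_s(E)_\zeta=\bigoplus_{y\in Y_s(\zeta)}\End(p_EI(y)).
\end{equation}

\begin{lem}\label{lem: L fiber}
Let $B=L^1_s(G,E)$. Then $K_1(B_\zeta)=0$. Taking the ranks of idempotents in the spaces $p_EJ(y)$ identifies $K_0(B_\zeta)$ with the group of integer-valued functions on $\{y\in Y_s(\zeta):p_EJ(y)\ne0\}$.
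\end{lem}

\begin{proof}
Suppose first that $\zeta_0=0$. Since $(c_{1/k})^k=a_0$, the ideals $c_{1/k}B_\zeta$ are nilpotent. Their union is dense, because $c_tb\to b$ as $t\to0$ for each $b\in B$. The radical is closed, so $B_\zeta$ is radical and its $K$-theory is zero.

Now suppose that $\zeta_0\ne0$. For $\phi\in C_c^\infty(G,E)$, equation \eqref{eq: a0aj} gives
\[\zeta_0L_{z_j}\phi-\zeta_j\phi=(\zeta_0-a_0)L_{z_j}\phi-(\zeta_j-a_j)\phi.\]
A continuous functional on $B_\zeta$, composed with $\phi\mapsto p_E\phi p_E$, is thus a distribution as in Theorem \ref{thm: HC}(ii), with $\chi(z_j)=\zeta_j/\zeta_0$. Hence $B_\zeta$ is finite-dimensional, and $C_c^\infty(G,E)$ maps onto it. It has the unit $a_0/\zeta_0$. For such an algebra $K_1$ vanishes, and the ranks identify $K_0$ with the integer-valued functions on the set of simple modules. It remains to list these modules.

If $y\in Y_s(\zeta)$, then $p_EI(y)$ is a $B_\zeta$-module through $\Phi$, and so is its quotient $p_EJ(y)$. By Theorem \ref{thm: HC}(i), the nonzero quotients are simple and pairwise inequivalent.

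Conversely, let $S$ be a simple $B_\zeta$-module. A nonzero matrix coefficient of $S$ is also one of $p_EU$, for some $U$ of finite length. The annihilator of $p_EU$ in $C_c^\infty(G,E)$ therefore maps to a proper two-sided ideal of $\End(S)$, that is, to zero. It follows that $S$ is a composition factor of $p_EU$, and so $S\cong p_EJ(y)$ for some $y=(P,\tau,\nu)$. The matrix coefficients of $S$ are bounded functionals on $L^1_s(G)$, so they are $O(e^{s|g|})$. By Theorem \ref{thm: HC}(i), applied to larger sets $E$, every $K$-finite matrix coefficient of $J(y)$ is obtained from one of these by convolving on both sides with compactly supported functions. Lemma \ref{lem: growth}(ii) now gives $\nu\in\Gamma_s$. By continuity, $S\cong p_EJ(y)$ as $B$-modules, and \eqref{eq: central} shows that $\zeta(\chi_y)=\zeta$.
\end{proof}

Write $F$ as the union of finite sets $E_1\subset E_2\subset\cdots$. Let $\sC_s$ be the system over $\bC^{l+1}$ formed by the cones of the maps $\Phi:L^1_s(G,E_i)\to\cD_s(E_i)$. By Proposition \ref{prop: homotopy} and continuity of $K$-theory, $\ev$ induces isomorphisms
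\begin{equation}\label{eq: compare cones}
K_*(\sC_s)\cong K_*(\MC_s),
\end{equation}
which are compatible as $s$ varies.

\begin{prop}\label{prop: cone fiber}
For every $F$ and every $\zeta$,
\[K_0((\sC_s)_\zeta)=0,\qquad K_1((\sC_s)_\zeta)\cong\bZ^{\Def(F)\cap Y_s(\zeta)}.\]
For $s'\ge s$, the map induced by $\sC_{s'}\to\sC_s$ is restriction of functions.
\end{prop}

\begin{proof}
Let $Y^J\subset Y^I$ be the sets of $y\in Y_s(\zeta)$ for which $J(y)$, respectively $I(y)$, meets $F$. Enlarging $E_i$ does not change the ranks of an idempotent. So by Lemma \ref{lem: L fiber} and \eqref{eq: D fiber}, in the limit over $i$ the fibers of the source and target of $\Phi$ have $K_1=0$, and $\Phi$ induces on $K_0$ a map $m:\bZ^{Y^J}\to\bZ^{Y^I}$. The rank of an idempotent is additive along a composition series, so
\[m(r)(y)=\sum_{y'\in Y^J}[I(y):J(y')]\,r(y').\]
By Theorem \ref{thm: langlands}(ii), the composite of $m$ with restriction to $Y^J$ is unitriangular when the data are ordered by $|\nu|$. Hence $m$ is injective, and
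\[\bZ^{Y^I}=m(\bZ^{Y^J})\oplus\bZ^{Y^I\setminus Y^J}.\]
Since $Y^I\setminus Y^J=\Def(F)\cap Y_s(\zeta)$, the first assertion follows from \eqref{eq: cone} and \eqref{eq: cone fiber}. The map $\cD_{s'}(E)_\zeta\to\cD_s(E)_\zeta$ drops some of the summands in \eqref{eq: D fiber}, and this gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $F$ is saturated, then all fibers of $\sC_s$ have zero $K$-theory. By Theorem \ref{thm: oka} and \eqref{eq: compare cones}, $K_*(\MC_s)=0$ for every $s$. By Lemma \ref{lem: milnor}, $K_*(\MC_\infty)=0$. The theorem follows from \eqref{eq: cone}.
\end{proof}

The same argument applies when the defective data are sparse.

\begin{prop}\label{prop: sparse}
Suppose that, for each $R$, only finitely many $y\in\Def(F)$ have $\Re\chi_y(\Omega)\le R$. Then there is an exact sequence \eqref{eq: defect}.
\end{prop}

\begin{proof}
Let $\Sigma=\{\zeta(\chi_y):y\in\Def(F)\}$. The fiber of a Banach algebra at $\zeta$ is zero when $|\zeta_0|>\|a_0\|$. So each term of $\sC_s$ has only finitely many nonzero fibers over $\Sigma$, and the quotient maps define a morphism of systems
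\[\sC_s\longrightarrow\bigoplus_{\zeta\in\Sigma}(\sC_s)_\zeta.\]
It is an isomorphism on the fibers over $\Sigma$. Elsewhere the fibers of the target are zero, and those of the source have zero $K$-theory. By Theorem \ref{thm: oka}, it induces an isomorphism in $K$-theory. Proposition \ref{prop: cone fiber} now shows that $K_0(\MC_s)=0$, and that $K_1(\MC_s)$ is the group of finitely supported functions on the defective data with $\nu\in\Gamma_s$. The connecting maps are restrictions, and are surjective. Thus $\varprojlim^1$ vanishes in Lemma \ref{lem: milnor}, and we find $K_0(\MC_\infty)=0$ and $K_1(\MC_\infty)=Z_F$. Now apply \eqref{eq: cone}.
\end{proof}

\section{Proofs of Theorems \ref{thm: iff} and \ref{thm: defect}}\label{sec: proof2}

\subsection{Reduction to real infinitesimal character}

A weight of a $\theta$-stable Cartan subalgebra $\ft+\fa'$, where $\ft\subset\fk$ and $\fa'\subset\fp$, is \emph{real} if it is real-valued on $i\ft+\fa'$. Inner automorphisms of $\fg_\bC$ which carry one such Cartan subalgebra to another preserve the real and imaginary parts of weights, and their inner products \cite[Lemma 2.6]{Vog00}.

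We use two facts about tempered representations. First, every irreducible tempered representation of $G$ has the form $\Ind_Q^G(\tau_0\otimes e^{i\eta})$, where $Q$ is standard, $\eta\in\fa^*_{Q,+}$, and $\tau_0$ is an irreducible tempered representation of $M_Q$ with real infinitesimal character. This is a consequence of Harish-Chandra's completeness theorem \cite{HC}; see \cite[Corollary 3.5]{Vog00} and \cite[Section 2]{BHY}. Second, only finitely many irreducible tempered representations have real infinitesimal character of norm at most $R$. Indeed, each is a summand of some $\Ind(\sigma\otimes1)$ with $\sigma$ in the discrete series, and Harish-Chandra parameters lie in a translate of a lattice.

Given a datum $y=(P,\tau,\nu)$, we apply the first fact to $L_P$ and write
\begin{equation}\label{eq: tau}
\tau=\Ind_{Q\cap L_P}^{L_P}(\tau_0\otimes e^{i\eta}).
\end{equation}
Here $Q\subset P$ is standard, and $\eta\in\fa_Q^*$ is strictly positive on the roots in $\fn_Q\cap\fl_P$. Then $\chi_y$ is represented by the weight
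\begin{equation}\label{eq: inf char}
\Lambda+\nu+i\eta,
\end{equation}
where $\Lambda$, the infinitesimal character of $\tau_0$, is real and orthogonal to $\fa_Q^*$.

\begin{lem}\label{lem: corank one}
Suppose that $G$ has compact center and $\dim\fa_Q=1$. Let $\tau_0$ be as above, $\nu\in\fa^*_{Q,+}$ and $0\ne\eta\in\fa_Q^*$. Then $I(Q,\tau_0\otimes e^{i\eta},\nu)$ is irreducible.
\end{lem}

\begin{proof}
Write the infinitesimal character of a composition factor as $\Lambda'+\nu'+i\eta'$, as in \eqref{eq: inf char}. This weight is conjugate to $\Lambda+\nu+i\eta$. Hence $|\eta'|=|\eta|$, and
\[\langle\nu',\eta'\rangle=\langle\Lambda'+\nu',\eta'\rangle=\langle\Lambda+\nu,\eta\rangle=\pm|\nu||\eta|.\]
By the Cauchy--Schwarz inequality, $|\nu'|\ge|\nu|$. Now apply Theorem \ref{thm: langlands}(ii).
\end{proof}

Let $A(Q'',Q',\lambda)$ be the Knapp--Stein operator from $\Ind_{Q'}^G(\tau_0\otimes e^\lambda)$ to $\Ind_{Q''}^G(\tau_0\otimes e^\lambda)$, where $Q'$ and $Q''$ have Levi subgroup $L_Q$. We need the following properties, for which see \cite[Sections 6 and 7]{KS} and \cite[Chapter 10]{Wal2}. On $K$-finite vectors the operator is meromorphic in $\lambda\in\fa^*_{Q,\bC}$. It is holomorphic where $\Re\langle\lambda,\alpha\rangle>0$ for all roots $\alpha$ which are positive for $Q'$ and negative for $Q''$. The operators are multiplicative along any chain of parabolic subgroups in which no root changes sign twice, and they are compatible with induction in stages. Finally, $J(P,\tau,\nu)$ is the image of the operator from $P$ to the opposite parabolic subgroup \cite[IV.4]{BW}, which we call the \emph{Langlands operator}.

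The next lemma is a form of a known reduction (cf.\ \cite{SV} and the proof of \cite[Theorem 16.10]{Knapp}). We include the argument for our class of groups.

\begin{lem}\label{lem: reduction}
Let $y=(P,\tau,\nu)$, with $\eta$ as in \eqref{eq: tau}. Let $P'=L'N'$ be the parabolic subgroup for which $L'$ is the centralizer of $\eta$ and $\fn'$ is given by the roots positive on $\eta$. Then there is a Langlands datum $y'$ for $L'$ such that
\[I(y)\cong\Ind_{P'}^GI(y'),\qquad J(y)\cong\Ind_{P'}^GJ(y').\]
\end{lem}

\begin{proof}
No root of $\fa_Q$ is orthogonal to both $\nu$ and $\eta$. Hence $P\cap L'$ has Levi subgroup $L_Q$, and $y'=(P\cap L',\tau_0\otimes e^{i\eta},\nu)$ is a Langlands datum for $L'$. Define parabolic subgroups $Q_1,\dots,Q_4$ with Levi subgroup $L_Q$ by ordering the roots lexicographically, using their inner products with
\[(\nu,\eta),\qquad(\eta,\nu),\qquad(\eta,-\nu),\qquad(-\nu,\eta),\]
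respectively. Then $Q_1=Q$. A root orthogonal to $\nu$ has the same sign for all four. A root $\alpha$ with $\langle\nu,\alpha\rangle>0$ changes sign exactly once. It does so at the first, second or third step according as $\langle\eta,\alpha\rangle$ is negative, zero or positive. Thus at $\lambda=\nu+i\eta$ all the following operators are holomorphic, and
\[A(Q_4,Q_1,\lambda)=A(Q_4,Q_3,\lambda)\,A(Q_3,Q_2,\lambda)\,A(Q_2,Q_1,\lambda).\]
By induction in stages, the left side is the Langlands operator of $y$, and the middle factor is induced through $P'$ from the Langlands operator of $y'$. It remains to show that the outer factors are bijective.

Each is a product of operators between adjacent parabolic subgroups, separated by a root $\alpha$ with $\langle\nu,\alpha\rangle>0$ and $\langle\eta,\alpha\rangle\ne0$. Such an operator is induced from a Langlands operator for the centralizer of $\ker\alpha\subset\fa_Q$. After removing the split center of that group, Lemma \ref{lem: corank one} shows that the standard module in question is irreducible. Its Langlands operator is therefore injective. It is bijective because its source and target have the same finite $K$-multiplicities.
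\end{proof}

\subsection{The set of defective data}

By Frobenius reciprocity, a module $\Ind_{MAN}^GU$ meets $F$ if and only if $U$ meets $F_M$.

\begin{lem}\label{lem: hereditary}
If $F$ is saturated, then $F_M$ is saturated for every parabolic subgroup $P=MAN$.
\end{lem}

\begin{proof}
After conjugating by $K$, we may assume that $P$ is standard. A Langlands datum for $M$ has the form $y'=(Q\cap M,\tau',\nu')$ with $Q\subset P$ standard. If $\nu''$ is a large multiple of an element of $\fa^*_{P,+}$, then $y=(Q,\tau'\otimes1,\nu'+\nu'')$ is a Langlands datum for $G$, and $I(y)=\Ind_P^G(I(y')\otimes e^{\nu''})$. The nonzero quotient $\Ind_P^G(J(y')\otimes e^{\nu''})$ of $I(y)$ maps onto $J(y)$. If $I(y')$ meets $F_M$, then $I(y)$ meets $F$, and hence so does $J(y)$. Therefore $J(y')$ meets $F_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: defect}]
We verify the hypothesis of Proposition \ref{prop: sparse}. Let $y=(P,\tau,\nu)$ be defective, and suppose that $\eta\ne0$ in \eqref{eq: tau}. As $G$ has compact center, the subgroup $P'=M'A'N'$ of Lemma \ref{lem: reduction} is proper. By that lemma and Frobenius reciprocity, the restriction of $y'$ to $M'$ is defective for $F_{M'}$, contrary to our assumption. Hence $\eta=0$. This means that $Q=P$ and $\tau=\tau_0\otimes1$, and that $\chi_y$ is real.

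Up to an additive constant, $\chi_y(\Omega)=|\Lambda|^2+|\nu|^2$. An upper bound on $\chi_y(\Omega)$ therefore bounds $\nu$ and leaves finitely many pairs $(P,\tau_0)$. Fix a pair whose induced modules meet $F$. Let $T$ be the tube $\fa^*_{P,+}+i\fa_P^*$, and let
\[Z=\{\nu+i\eta\in T:(P,\tau_0\otimes e^{i\eta},\nu)\in\Def(F)\}.\]
We have just shown that $Z\subset\fa_P^*$. We must show that its bounded subsets are finite.

The set $Z$ is the locus in $T$ where the Langlands operator vanishes on all $K$-types in $F$. The matrix entries of this operator are meromorphic on $\fa^*_{P,\bC}$ and holomorphic on $T$. Each nonzero entry is a quotient of entire functions which are coprime at every point, and then the denominator has no zeros in $T$. Thus $Z=T\cap Z'$, where $Z'$, the common zero set of the numerators, is a closed analytic subset of $\fa^*_{P,\bC}$. A complex analytic set contained in $\fa_P^*$ has dimension zero, since real-valued holomorphic functions are locally constant. So each point of $Z$ is an irreducible component of $Z'$. The irreducible components form a locally finite family in $\fa^*_{P,\bC}$, and this completes the proof.
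\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: iff}]
If $F$ is saturated, we apply Lemma \ref{lem: hereditary} and then Theorem \ref{thm: main} to each $M$.

Suppose that $F$ is not saturated. Since $G=M_G\times A_G$, it is not saturated for $M_G$ either. Choose $P=MAN$ minimal among the parabolic subgroups for which $F_M$ is not saturated. The proper parabolic subgroups of $M$ are the groups $Q\cap M$ with $Q\subsetneq P$, and the $M$-part of $Q\cap M$ is $M_Q$. Also $(F_M)_{M_Q}=F_{M_Q}$. Hence Theorem \ref{thm: defect} applies to $M$ and $F_M$. As $Z_{F_M}\ne0$, the inclusion $\cS(M,F_M)\to C_r^*(M,F_M)$ does not induce an isomorphism.
\end{proof}

\section{Examples}\label{sec: examples}

\begin{ex}
Let $G$ be a linear group of the class considered in \cite{Bradd}. By Vogan's theory, $J(y)$ contains a $K$-type which has minimal length among those of $I(y)$ (see \cite[Chapter 6]{Vog81} and \cite[Section 4]{Bradd}). Hence every ball in $\Khat$ is saturated, and Theorem \ref{thm: main} contains the main theorem of \cite{Bradd}.
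\end{ex}

\begin{ex}
Let $G=\SL(2,\bR)$, so that $\Khat=\bZ$. The Langlands quotients of the reducible standard modules are the finite-dimensional representations. The one of dimension $n+1$ has $K$-types $-n,-n+2,\dots,n$, and its standard module has all the $K$-types of the parity of $n$. So \eqref{eq: main map} is an isomorphism if and only if both of the following hold:
\begin{itemize}
\item if $F$ contains an even integer, then it contains $0$;
\item if $F$ contains an odd integer, then it contains $1$ or $-1$.
\end{itemize}
For $F=\{2\}$ we have $C_r^*(G,F)\cong C_0([0,\infty))\oplus\bC$, the second summand coming from a discrete series representation. Here $\cS(G,F)$ acts on the principal series by entire functions vanishing at infinity on the imaginary axis, and the discrete series representation is recovered by evaluating at a real point. The evaluations at all these points are homotopic to each other and to zero. Hence the class of the summand $\bC$ is not in the image of \eqref{eq: main map}.
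\end{ex}

\begin{ex}
Let $G=\SL(2,\bC)$, and label the $K$-types by their highest weights $n\ge0$. The Langlands quotients of the reducible standard modules are the finite-dimensional representations $V_a\otimes\overline{V_b}$. The $K$-types of this representation are $|a-b|,|a-b|+2,\dots,a+b$, and those of its standard module are $|a-b|,|a-b|+2,\dots$. So \eqref{eq: main map} is an isomorphism if and only if $n\in F$ and $n\ge2$ imply $n-2\in F$.

For $F=\{2\}$, only the trivial representation gives a defective datum. In this case $C_r^*(G,F)\cong C_0([0,\infty))\oplus C_0(\bR)$ has $K_0=0$. By Theorem \ref{thm: defect}, the map \eqref{eq: main map} has kernel $\bZ$ on $K_1$.

For $F=\{0,4,8,\dots\}$, the defective data are those of $V_{4k+2}$ and $\overline{V_{4k+2}}$, for $k\ge0$. Their parameters $\nu$ tend to infinity, so $Z_F\cong\prod_{\bN}\bZ$. Since $C_r^*(G,F)$ is separable, its $K$-theory is countable, and so $K_1(\cS(G,F))$ is uncountable. On the other hand, a finite set $E$ has finitely many defective data, so $K_1(\cS(G,E))$ is countable. In particular, $K_*(\cS(G,F))$ is not the direct limit of the groups $K_*(\cS(G,E))$ over the finite sets $E\subset F$.
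\end{ex}

\begin{ex}
Let $G=\SL(2,\bR)\times\SL(2,\bR)$ and $F=\{(0,2)\}$. The datum of the trivial representation is defective. Nevertheless both sides of \eqref{eq: main map} vanish. The algebra $C_r^*(G,F)$ has $C_0([0,\infty))$ as a tensor factor, and so is contractible.

For the other side, take orthonormal coordinates in which $\rho=(1,1)$, and let $T_s=W\Gamma_s+i\fa^*$. The action on the $K$-type $(0,2)$ of the spherical principal series defines a morphism $L^1_s(G,F)\to C_0(T_s/W)$. For each infinitesimal character $\lambda$, with $\Re\lambda$ dominant, exactly one irreducible module meets $F$. Its parameter $\nu$ is $\Re\lambda$, unless $\lambda_2=1$, in which case it is $(\Re\lambda_1,0)$. Since $W\Gamma_s$ is the closed $s$-neighborhood of $[-1,1]^2$, in both cases $\nu\in\Gamma_s$ if and only if $\lambda\in T_s$. By Lemma \ref{lem: L fiber} and Theorem \ref{thm: oka}, the morphism induces an isomorphism in $K$-theory. The space $T_s/W$ is properly homotopy equivalent to $i\fa^*/W=[0,\infty)^2$, so $K_*(L^1_s(G,F))=0$. Lemma \ref{lem: milnor} then gives $K_*(\cS(G,F))=0$. Thus the proper parabolic subgroups cannot be omitted from Theorem \ref{thm: iff}.
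\end{ex}

\begin{thebibliography}{CCH16}

\bibitem[BH21]{BH}
J.~Bradd and N.~Higson.
On Novodvorskii's theorem and the Oka principle.
\emph{Eur. J. Math.}, 2021. arXiv:2010.09428.

\bibitem[BHY24]{BHY}
J.~Bradd, N.~Higson, and R.~Yuncken.
Operator $K$-theory and tempiric representations.
arXiv:2412.18924.

\bibitem[BN02]{BN}
P.~Baum and V.~Nistor.
Periodic cyclic homology of Iwahori--Hecke algebras.
\emph{$K$-Theory}, 27:329--357, 2002.

\bibitem[Bos90]{Bost}
J.-B. Bost.
Principe d'Oka, $K$-th\'eorie et syst\`emes dynamiques non commutatifs.
\emph{Invent. Math.}, 101:261--333, 1990.

\bibitem[BP02]{BP}
J.~Brodzki and R.~Plymen.
Complex structure on the smooth dual of $\mathrm{GL}(n)$.
\emph{Doc. Math.}, 7:91--112, 2002.

\bibitem[Bra23]{Bradd}
J.~Bradd.
Compatible decomposition of the Casselman algebra and the reduced group $C^*$-algebra of a real reductive group.
arXiv:2312.11773.

\bibitem[BW00]{BW}
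A.~Borel and N.~Wallach.
\emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}.
Amer. Math. Soc., second edition, 2000.

\bibitem[CCH16]{CCH}
P.~Clare, T.~Crisp, and N.~Higson.
Parabolic induction and restriction via $C^*$-algebras and Hilbert $C^*$-modules.
\emph{Compos. Math.}, 152:1286--1318, 2016.

\bibitem[CEN03]{CEN}
J.~Chabert, S.~Echterhoff, and R.~Nest.
The Connes--Kasparov conjecture for almost connected groups and for linear $p$-adic groups.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 97:239--278, 2003.

\bibitem[CHH88]{CHH}
M.~Cowling, U.~Haagerup, and R.~Howe.
Almost $L^2$ matrix coefficients.
\emph{J. Reine Angew. Math.}, 387:97--110, 1988.

\bibitem[Dad09]{Dad}
M.~Dadarlat.
Fiberwise $KK$-equivalence of continuous fields of $C^*$-algebras.
\emph{J. K-Theory}, 3:205--219, 2009.

\bibitem[HC76]{HC}
Harish-Chandra.
Harmonic analysis on real reductive groups III.
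\emph{Ann. of Math. (2)}, 104:117--201, 1976.

\bibitem[Hel84]{Hel}
S.~Helgason.
\emph{Groups and geometric analysis}.
Academic Press, 1984.

\bibitem[Kna86]{Knapp}
A.~W. Knapp.
\emph{Representation theory of semisimple groups}.
Princeton University Press, 1986.

\bibitem[KS80]{KS}
A.~W. Knapp and E.~M. Stein.
Intertwining operators for semisimple groups II.
\emph{Invent. Math.}, 60:9--84, 1980.

\bibitem[Laf02]{Laf}
V.~Lafforgue.
$K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum--Connes.
\emph{Invent. Math.}, 149:1--95, 2002.

\bibitem[Nic08]{Nica}
B.~Nica.
Relatively spectral morphisms and applications to $K$-theory.
\emph{J. Funct. Anal.}, 255:3303--3328, 2008.

\bibitem[Nov67]{Nov}
M.~E. Novodvorskii.
Certain homotopic invariants of the space of maximal ideals.
\emph{Mat. Zametki}, 1:487--494, 1967.

\bibitem[Phi91]{Phi}
N.~C. Phillips.
$K$-theory for Fr\'echet algebras.
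\emph{Internat. J. Math.}, 2:77--129, 1991.

\bibitem[Rob91]{Rob}
D.~W. Robinson.
\emph{Elliptic operators and Lie groups}.
Oxford University Press, 1991.

\bibitem[Sol09]{Sol}
M.~Solleveld.
Periodic cyclic homology of reductive $p$-adic groups.
\emph{J. Noncommut. Geom.}, 3:501--558, 2009.

\bibitem[SV80]{SV}
B.~Speh and D.~A. Vogan, Jr.
Reducibility of generalized principal series representations.
\emph{Acta Math.}, 145:227--299, 1980.

\bibitem[Vog81]{Vog81}
D.~A. Vogan, Jr.
\emph{Representations of real reductive Lie groups}.
Birkh\"auser, 1981.

\bibitem[Vog00]{Vog00}
D.~A. Vogan, Jr.
A Langlands classification for unitary representations.
\emph{Adv. Stud. Pure Math.}, 26:299--324, 2000.

\bibitem[Wal88]{Wal1}
N.~R. Wallach.
\emph{Real reductive groups I}.
Academic Press, 1988.

\bibitem[Wal92]{Wal2}
N.~R. Wallach.
\emph{Real reductive groups II}.
Academic Press, 1992.

\bibitem[War72]{Warner}
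G.~Warner.
\emph{Harmonic analysis on semi-simple Lie groups I}.
Springer, 1972.

\end{thebibliography}

\end{document}
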